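# The exact range of Lebesgue exponents for time-harmonic Maxwell equations in biaxial media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents, endpoints included, for which the time-harmonic Maxwell system in a homogeneous, fully anisotropic medium has an $L^q$ solution for every divergence-free current in $L^{p_1}\cap L^{p_2}$. We also determine all exponents for which the limiting absorption principle holds. The two ranges are different, and both strictly contain the range of Mandel and Schippa.

## 1. Introduction

Let $\varepsilon,\mu$ be real symmetric positive definite $3\times3$ matrices such that $\mu^{-1}\varepsilon$ has three distinct eigenvalues. On $\mathbb R^3$ consider
$$\nabla\times E+i\omega\mu H=J_m,\qquad \nabla\times H-i\omega\varepsilon E=J_e. \tag{1}$$
Throughout, $1\le p_1\le p_2\le\infty$ and $1\le q\le\infty$. Let $X$ be the Banach space of currents $J=(J_e,J_m)\in L^{p_1}\cap L^{p_2}$ with $\nabla\cdot J_e=\nabla\cdot J_m=0$. High frequencies lead to the condition
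$$\frac1{p_2}-\frac1q\le\frac13,\qquad (p_2,q)\ne(3,\infty). \tag{2}$$

### Previous results

Mandel and Schippa [11, Theorem 1.1] treated commuting $\varepsilon,\mu$ and real $\omega\neq0$. They proved that (1) has a solution with $\|(E,H)\|_q\lesssim\|J\|_X$ if (2) holds, $p_2\le q$, $p_2<\infty$, and
$$\frac1{p_1}>\frac34,\qquad \frac1q<\frac14,\qquad \frac1{p_1}-\frac1q\ge\frac23 .$$
They regularise the determinant of the symbol, and they point out that this does not give a limiting absorption principle in the classical sense.

To my knowledge this is the best known result for (1). Limiting absorption principles in Lebesgue spaces are known for isotropic media [3] and partially anisotropic media [12]. The improved resolvent estimates of [4, 13] require genericity conditions that the characteristic surface of (1) violates. For the time-dependent problem see [10, 14].

### New results

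Define
$$\mathcal A=\Big\{(\alpha,\beta)\in[0,1]^2:\ \beta<\tfrac13,\quad \alpha-\beta\ge\tfrac47,\quad \alpha-2\beta\ge\tfrac14,\quad 2\alpha-\beta\ge\tfrac54\Big\},$$
$$\mathcal B=\mathcal A\cap\{\alpha>\tfrac23\}.$$
The set $\mathcal A$ is a hexagon with vertices
$$(1,0),\quad(1,\tfrac13),\quad(\tfrac{11}{12},\tfrac13),\quad(\tfrac{25}{28},\tfrac9{28}),\quad(\tfrac{19}{28},\tfrac3{28}),\quad(\tfrac58,0).$$
In the heptagon $\mathcal B$ the last vertex is replaced by $(\frac23,\frac1{12})$ and $(\frac23,0)$.

**Theorem 1 (solvability).** *Let $\omega\in\mathbb R\setminus\{0\}$. The following are equivalent.*

1. *For every $J\in X$, system (1) has a distributional solution in $L^q$.*
2. *For every $J\in X$, it has a solution with $\|(E,H)\|_q\le C\|J\|_X$.*
3. *$(1/p_1,1/q)\in\mathcal A$ and (2) holds.*

*The constant is locally uniform in $\omega\ne0$. If moreover $J\in L^q$ and $q<\infty$, the solution in 2 satisfies $\|(E,H)\|_{W^{1,q}}\lesssim\|J\|_X+\|J\|_q$.*

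For non-real $\omega=z$, system (1) has a unique tempered solution, which we denote by $\mathcal R(z)J$.

**Theorem 2 (limiting absorption).** *Suppose that $(1/p_1,1/q)\in\mathcal B$ and (2) holds. Then for every compact $K\subset\mathbb C\setminus\{0\}$,*
$$\|\mathcal R(z)J\|_q\le C_K\|J\|_X\qquad(z\in K\setminus\mathbb R).$$
*For real $\omega\neq0$ the limits $\mathcal R(\omega\pm i0)J$ exist in the norm of $L^q$ and solve (1).*

*Conversely, suppose that $\mathcal R(z_n):X\to L^q$ is uniformly bounded along one sequence of non-real $z_n\to\omega\in\mathbb R\setminus\{0\}$. Then $(1/p_1,1/q)\in\mathcal B$ and (2) holds.*

Neither theorem requires $\varepsilon$ and $\mu$ to commute. Three special cases show the gain:

| | [11] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| $p_1=1$ | $q>4$ | $q>3$ | $q>3$ |
| $q=p_1'$ | $p_1\le 6/5$ | $p_1\le14/11$ | $p_1\le14/11$ |
| $q=\infty$ | $p_1<4/3$ | $p_1\le8/5$ | $p_1<3/2$ |

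### Method and credit

The proof has three ingredients.

* At the conical points of the characteristic surface, the adjugate of the symbol vanishes and the generators of the cone are bent. As a result the kernel decays as fast as it does for a sphere.
* Along Hamilton's circles the surface has the exact form $\tau=h(\eta_1,\eta_2)^2$. We factor the resolvent into two-dimensional resolvents.
* In $\mathcal A\setminus\mathcal B$ the resolvent is unbounded. There we obtain solutions by duality, from better estimates for functions whose Fourier transform vanishes on the surface.

Interpolating dyadic kernel bounds with Stein–Tomas bounds is standard [2, 15], as is Littlewood–Paley summation for $p\le2\le q$ [9]. That a vanishing trace improves multiplier bounds is an idea of Goldberg [5]; see also [6]. The level-set argument at the end of Section 3 is the one used for Sobolev inequalities in [1]. Test functions concentrated near a sphere of codimension two appear in [8]. The exponent $14/11$ is the $L^2$ restriction exponent of the surface $\tau=(\eta_2-\eta_1^2)^2$ in the theory of Ikromov and Müller [7], which we do not use.

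### Conventions

We write $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $(\alpha,\beta)=(1/p,1/q)$. Boundedness of a multiplier from $L^p$ to $L^q$ is preserved by affine changes of the frequency variable and by complex conjugation of the symbol. Boundedness at $(\alpha,\beta)$ is equivalent to boundedness at the dual point $(\alpha,\beta)^*=(1-\beta,1-\alpha)$.

We use stationary phase with parameters, and van der Corput's lemma [15, Chapter VIII]: if $\Psi$ is real and $|\Psi''|\ge N$ on an interval, then over that interval
$$\Big|\int e^{i\Psi}A\Big|\lesssim N^{-1/2}(\|A\|_\infty+\|A'\|_1).$$

## 2. The symbol and the Fresnel surface

### 2.1 Reduction

For a real invertible matrix $L$, replace $E,H$ by $L^TE(Lx),L^TH(Lx)$, and each current by $(\det L)L^{-1}J(Lx)$. This preserves (1) and the divergence conditions. It replaces $\varepsilon$ by $(\det L)L^{-1}\varepsilon L^{-T}$, and likewise $\mu$. Taking $L=(\det\mu)^{-1/2}\mu^{1/2}O$ with a suitable rotation $O$, we may assume
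$$\mu=I,\qquad \varepsilon=\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3),\qquad 0<\varepsilon_1<\varepsilon_2<\varepsilon_3 .$$

Put $u=(\varepsilon^{1/2}E,H)$ and $f=(-i\varepsilon^{-1/2}J_e,iJ_m)$. Then (1) becomes
$$(M(D)-\omega)u=f,\qquad M(\xi)(u_1,u_2)=\big(\varepsilon^{-1/2}(\xi\times u_2),\,-\xi\times\varepsilon^{-1/2}u_1\big).$$
The matrix $M(\xi)$ is real symmetric and linear in $\xi$. For $\xi\neq0$ its kernel is spanned by $(\varepsilon^{1/2}\xi,0)$ and $(0,\xi)$. Let $\Pi_0(\xi)$ be the orthogonal projection onto the kernel.

The divergence conditions say that $\hat f$ is orthogonal to these two vectors. We call such $f$ *solenoidal* and regard $X$ as a space of such $f$. The dilation $x\mapsto\omega x$ reduces real $\omega\ne0$ to $\omega=1$, with locally uniform constants.

The nonzero eigenvalues of $M(\xi)$ are homogeneous of degree one and comparable to $|\xi|$ in modulus. The spectral projections are homogeneous of degree zero. So for $\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$, polar coordinates give
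$$\int (M(\xi)-z)^{-1}(I-\Pi_0(\xi))\phi(\xi)\,d\xi=\int_{\mathbb R}\frac{e_\phi(s)}{s-z}\,ds,\qquad e_\phi\in C_c^\infty(\mathbb R\setminus\{0\}). \tag{3}$$
In particular the distribution
$$m=\lim_{z\to1,\ \operatorname{Im}z>0}(M-z)^{-1}$$
exists. It satisfies $m(M-1)=I$ and is smooth off the compact *Fresnel surface* $S=\{\det(M-1)=0\}$.

### 2.2 Algebraic facts

We use two classical facts [10], [11, Section 3]. First, with $c_0=(\varepsilon_2-\varepsilon_1)(\varepsilon_3-\varepsilon_2)>0$, Fresnel's determinant formula can be written
$$F(\xi):=\varepsilon_1\varepsilon_2\varepsilon_3\det(M(\xi)-1)=(|\xi|^2-\varepsilon_2)(\xi\cdot\varepsilon\xi-\varepsilon_1\varepsilon_3)-c_0\xi_2^2. \tag{4}$$
Second, the singular set $\Sigma=\{F=0,\ \nabla F=0\}$ consists of the four points with
$$\zeta_2=0,\qquad|\zeta|^2=\varepsilon_2,\qquad\zeta\cdot\varepsilon\zeta=\varepsilon_1\varepsilon_3. \tag{5}$$
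At these points $\zeta_1\zeta_3\ne0$.

For $\zeta\in S$, the even quartic $t\mapsto F(t\zeta)$ vanishes at $t=1$ to order $\dim\ker(M(\zeta)-1)$, which is therefore one or two. If it is two, the adjugate of $M(\zeta)-1$ vanishes, and so does $\nabla F(\zeta)$. Thus the eigenvalue $1$ is simple on $S\setminus\Sigma$ and double on $\Sigma$. Also, $S\setminus\Sigma$ is transversal to rays from the origin.

Set
$$Q(\xi)=\varepsilon_2|\xi|^2+\xi\cdot\varepsilon\xi-\varepsilon_2(\varepsilon_1+\varepsilon_3),$$
and let $\ell_1,\dots,\ell_4$ be the four affine functions
$$\sqrt{\varepsilon_2(\varepsilon_3-\varepsilon_1)}\pm\sqrt{\varepsilon_2-\varepsilon_1}\,\xi_1\pm\sqrt{\varepsilon_3-\varepsilon_2}\,\xi_3 .$$
Completing the square in the variable $\xi_2^2$ in (4) gives
$$4\varepsilon_2F=Q^2-\ell_1\ell_2\ell_3\ell_4. \tag{6}$$
The minimum of $Q$ on each plane $\ell_j=0$ is
$$\tfrac12(\varepsilon_1+\varepsilon_2)(\varepsilon_2+\varepsilon_3)-\varepsilon_2(\varepsilon_1+\varepsilon_3)=-c_0/2<0.$$
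Hence each set $\{\ell_j=Q=0\}$ is a nondegenerate ellipse contained in $S$. These are Hamilton's circles. We call $\zeta\in S\setminus\Sigma$ a *Hamilton point* if $Q(\zeta)=0$.

### 2.3 Regular points

Near $\zeta\in S\setminus\Sigma$, let $\Lambda(\xi)$ be the simple eigenvalue close to $1$, and let $e(\xi)$ be a smooth real unit eigenvector. Euler's identity gives $\zeta\cdot\nabla\Lambda(\zeta)=1$.

Choose affine coordinates $\eta=(\eta',\tau)\in\mathbb R^2\times\mathbb R$ centred at $\zeta$ in which $S$ is a graph $\tau=\psi(\eta')$. Then $\Lambda-1=cP$, where $P=\psi(\eta')-\tau$ and $c$ is smooth and nonzero. Near $\zeta$,
$$m=c^{-1}ee^T\,(P\mp i0)^{-1}+\text{smooth},\qquad e^T(M-1)=cP\,e^T, \tag{7}$$
where the sign is determined by that of $c$.

**Lemma 3.** *Let $\zeta\in S\setminus\Sigma$.*

*(a) If $Q(\zeta)\ne0$, then $\det\psi''(0)\ne0$.*

*(b) If $Q(\zeta)=0$, the coordinates can be chosen so that $\psi=h^2$, where $h$ is real analytic and*
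$$h(0)=\partial_1h(0)=0,\qquad\partial_2h(0)>0,\qquad\partial_1^2h(0)\ne0. \tag{8}$$

*Proof.* (a) This is known [10, 11]. We include the classical duality argument. For $\xi\in S$ near $\zeta$, choose real vectors $E,H$, smooth in $\xi$, with
$$\xi\times H=\varepsilon E,\qquad\xi\times E=-H,\qquad|H|=1 .$$
Then $E\cdot\varepsilon E=1$, and $H$ is orthogonal to $\xi$, $E$ and $\varepsilon E$. First-order perturbation theory gives $v:=\nabla\Lambda(\xi)=H\times E$. Hence
$$v\times H=E,\qquad v\times\varepsilon E=-H,\qquad H\times\varepsilon E=\xi .$$
So $v$ lies on the Fresnel surface $S'$ of $\varepsilon^{-1}$, with associated vectors $(\varepsilon E,H)$.

By (5), the singular points of $S'$ are
$$\big(\pm\sqrt{\varepsilon_2-\varepsilon_1},\,0,\,\pm\sqrt{\varepsilon_3-\varepsilon_2}\big)\big/\sqrt{\varepsilon_2(\varepsilon_3-\varepsilon_1)} .$$
If $v(\zeta)$ were one of them, then $v(\zeta)\cdot\zeta=1$ would give $\ell_j(\zeta)=0$ for some $j$, and (6) would give $Q(\zeta)=0$. So $v(\zeta)$ is regular. The same construction on $S'$ is then a smooth left inverse of $\xi\mapsto v$. Since $S'$ is transversal to rays at $v(\zeta)$, the Gauss map $v/|v|$ is an immersion.

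(b) By (6), some $\ell_j$ vanishes at $\zeta$. The other three do not, because $\nabla F(\zeta)\neq0$. Take $\tau=\pm\ell_j$ as the third coordinate. For the right choice of sign,
$$4\varepsilon_2F=Q(\eta',0)^2-\tau g(\eta)$$
with a polynomial $g$ satisfying $g(0)>0$. Therefore $\psi=h^2$, where $h=Q(\eta',0)\,g(\eta',\psi(\eta'))^{-1/2}$. We have $\nabla h(0)\neq0$, and $\{h=0\}$ is an arc of an ellipse. A rotation of $\eta'$ gives (8). ∎

### 2.4 Conical points

**Lemma 4.** *Let $\zeta\in\Sigma$. In suitable affine coordinates centred at $\zeta$ we have, near $0$,*
$$m=\sum_\pm B_\pm(\eta')\,(\tau-\psi_\pm(\eta')-i0)^{-1}+\text{smooth}. \tag{9}$$
*The functions $\psi_\pm$ are real. The matrices $B_\pm$ are bounded and compactly supported, and*
$$B_\pm(\eta')\big(M(\eta',\psi_\pm(\eta'))-1\big)=0. \tag{10}$$
*For $A=B_\pm$ and for $A=B_\pm^*B_\pm$,*
$$\sup_{y\in\mathbb R^2}\Big|\int e^{i(y\cdot\eta'+t\psi_\pm(\eta'))}A(\eta')\,d\eta'\Big|\lesssim\langle t\rangle^{-1}. \tag{11}$$

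*Proof.* **Step 1: Taylor expansion.** By (4) and (5), $F(\zeta+v)=F_2(v)+F_3(v)+O(|v|^4)$, where
$$F_2(v)=4(\zeta\cdot v)(\varepsilon\zeta\cdot v)-c_0v_2^2,\qquad F_3(v)=2(\zeta\cdot v)(v\cdot\varepsilon v)+2(\varepsilon\zeta\cdot v)|v|^2 .$$
The linear forms $\zeta\cdot v$, $\varepsilon\zeta\cdot v$ and $v_2$ are independent, so $F_2$ is nondegenerate. If $v\ne0$ and $F_2(v)=0$, the first two forms have nonnegative product and are not both zero. Hence
$$v\ne0,\quad F_2(v)=0\quad\Longrightarrow\quad F_3(v)\ne0. \tag{12}$$

**Step 2: the two sheets.** Choose coordinates in which $(0,\tau)$ is the point $(1+\tau)\zeta$. By Cramer's rule and Weierstrass preparation, near $(\eta,z)=(0,1)$,
$$(M(\eta)-z)^{-1}=\frac{N(\eta,z)}{(\tau-\tau_+)(\tau-\tau_-)} .$$
Here $N$ is analytic, and $\tau_\pm=\tau_\pm(\eta',z)$ are the two small roots of the determinant. Since the adjugate vanishes at $\zeta$, we have $N(0,1)=0$.

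For real $\eta'$ and non-real $z$ neither root is real, because $M$ is symmetric. At $\eta'=0$ both roots equal $z-1$. By continuity, both lie in the same open half-plane as $z$. For $z=1$ they are therefore real, of the form
$$\psi_\pm=b\pm\sqrt d,\qquad b,d\text{ real analytic},\quad d\ge0,\quad b(0)=d(0)=0.$$
Since $F_2$ is nondegenerate, $d''(0)$ is positive definite. After a linear change of coordinates fixing the $\tau$-axis, $b=O(|\eta'|^2)$ and $d=|\eta'|^2+O(|\eta'|^3)$. In polar coordinates,
$$\psi_\pm(r\theta)=\pm r+r^2g_\pm(r,\theta),\qquad g_\pm\in C^\infty([0,r_0]\times\mathbb S^1).$$
Expand $F(r\theta,\psi_\pm(r\theta))=0$ in powers of $r$. With $v=(\theta,\pm1)$ we get $F_2(v)=0$ and $F_3(v)+g_\pm(0,\theta)\partial_\tau F_2(v)=0$. By (12),
$$g_\pm(0,\theta)\ne0\quad\text{for every }\theta. \tag{13}$$

**Step 3: the limit $z\to1$.** For $\operatorname{Im}z>0$, the inverse Fourier transform in $\tau$ of $[(\tau-\tau_+)(\tau-\tau_-)]^{-1}$ is
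$$-\mathbf 1_{t>0}\int_0^te^{is\tau_++i(t-s)\tau_-}\,ds .$$
This is bounded by $|t|$ and is continuous and symmetric in the roots. By dominated convergence we may therefore take the limit separately for each $\eta'\neq0$.

Weierstrass division of $N(\eta,1)$ by $(\tau-\psi_+)(\tau-\psi_-)$, followed by partial fractions, gives (9) with
$$B_\pm(\eta')=\pm\frac{N(\eta',\psi_\pm(\eta'),1)}{2\sqrt{d(\eta')}} .$$
Because $N(0,1)=0$, these matrices are smooth functions of $(r,\theta)$ up to $r=0$. Identity (10) holds because $N(\eta,1)(M(\eta)-1)=0$ on $S$. Finally, we multiply $B_\pm$ by a cutoff with small support that equals one near $0$.

**Step 4: decay.** Replacing $t$ by $-t$ if necessary, we may take $\psi=r+r^2g$ with $g$ as in (13). We may assume $|t|\ge1$.

If $|y|\le|t|/2$, the radial derivative of the phase is at least $|t|/4$ in modulus, and the second radial derivative is $O(|t|)$. One integration by parts in $r$ gives (11).

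Let $|y|>|t|/2$ and $\nu=y/|y|$. Use $s=\psi$ as the radial variable. Then $r=s\varrho(s,\theta)$, where $\varrho=1-sg(0,\theta)+O(s^2)$ is smooth. The integral becomes
$$\int_0^{s_0}e^{its}\,s\int_{\mathbb S^1}e^{is|y|\varrho(s,\theta)\,\nu\cdot\theta}\tilde A(s,\theta)\,d\theta\,ds$$
with $\tilde A$ smooth and $s_0$ small. The function $\theta\mapsto\varrho(s,\theta)\,\nu\cdot\theta$ has exactly two critical points. They are nondegenerate, with smooth critical values
$$H_\pm(s,\nu)=\pm\big(1-sg(0,\pm\nu)\big)+O(s^2).$$
By stationary phase the inner integral equals
$$(s|y|)^{-1/2}\sum_\pm e^{is|y|H_\pm(s,\nu)}A_\pm(s,\nu)+O\big((s|y|)^{-3/2}\big)$$
with smooth $A_\pm$. This is trivially true when $s|y|\le1$. The error contributes $O(|y|^{-3/2})$. The main terms contribute
$$|y|^{-1/2}\int_0^{s_0}e^{i(ts+|y|sH_\pm)}s^{1/2}A_\pm\,ds .$$
By (13), $|\partial_s^2(sH_\pm)|\gtrsim1$. Van der Corput's lemma bounds this expression by $C|y|^{-1}\lesssim|t|^{-1}$. ∎

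## 3. Two model multipliers

### 3.1 Tools

We prove the main estimates on the segments
$$\Gamma=\{(\tfrac14+2\beta,\beta):\tfrac9{28}\le\beta\le\tfrac38\},\qquad\Gamma_0=\Gamma\cap\{\beta<\tfrac13\}.$$
They lie in the triangle
$$\Delta=\{3(1-\alpha)\le\beta\le\tfrac12,\ \alpha\le1\},$$
whose vertices are $(1,0)$, $(1,\frac12)$ and $(\frac56,\frac12)$. For $\frac56\le\alpha\le1$ put
$$\kappa=3\alpha-\tfrac52\in[0,\tfrac12].$$

**Lemma 5.** *Let $\psi$ be a real function on $\mathbb R^n$, and let $B$ be a bounded, compactly supported matrix function with*
$$\sup_y\Big|\int e^{i(y\cdot\xi+t\psi(\xi))}B^*B\,d\xi\Big|\lesssim\langle t\rangle^{-1/2}.$$
*For $f\in\mathcal S(\mathbb R^{n+1})$ let $G(\sigma)=\int|B(\xi)\hat f(\xi,\psi(\xi)+\sigma)|^2\,d\xi$. Then for $1\le p\le6/5$,*
$$G(\sigma)\lesssim\|f\|_p^2,\qquad|G(\sigma)-G(0)|\lesssim|\sigma|^\kappa\|f\|_p^2 .$$

*Proof.* Let $U(t)=(B^*Be^{it\psi})(D)$. Then
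$$G(\sigma)=c\iint e^{i\sigma(t-s)}\big\langle U(t-s)f(\cdot,s),f(\cdot,t)\big\rangle\,ds\,dt .$$
Interpolating the $L^2\to L^2$ and $L^1\to L^\infty$ bounds gives
$$\|U(t)\|_{p\to p'}\lesssim\langle t\rangle^{1/2-\alpha}\le\langle t\rangle^{-\kappa}|t|^{2\alpha-2}.$$
Convolution with $|t|^{2\alpha-2}$ maps $L^p(\mathbb R)$ to $L^{p'}(\mathbb R)$. This is the Hardy–Littlewood–Sobolev inequality for $p>1$, and it is trivial for $p=1$. The first bound follows. For the second, use also $|e^{i\sigma t}-1|\lesssim|\sigma t|^\kappa$. ∎

The next lemma transfers a gain in $L^2$ to $L^q$.

**Lemma 6.** *Suppose that $\|T\|_{p\to q}\lesssim N(\alpha,\beta)$ on $\Delta$, with $\log N$ affine. Let $(\alpha,\beta)\in\Gamma$ and $R\geq1$. If a particular $f$ satisfies*
$$\|Tf\|_2\lesssim R^{-\kappa/2}N(\alpha,\tfrac12)\|f\|_p,$$
*then $\|Tf\|_q\lesssim R^{-\delta}N(\alpha,\beta)\|f\|_p$, where $\delta=\frac72\beta-\frac98$. Moreover $\delta>3\beta-1$.*

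*Proof.* Let $\beta_0=3(1-\alpha)$. Then $(\alpha,\beta_0)\in\Delta$, $\beta_0\le\beta$ and $\kappa=\frac12-\beta_0$. Hölder's inequality gives
$$\|Tf\|_q\le\|Tf\|_2^\vartheta\,\|Tf\|_{1/\beta_0}^{1-\vartheta},\qquad\vartheta=(\beta-\beta_0)/\kappa .$$
The gain is $R^{-(\beta-\beta_0)/2}=R^{-\delta}$. Finally, $\delta-(3\beta-1)=\frac\beta2-\frac18>0$. ∎

Fix a smooth $\varphi\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\varphi(2^jt)=1$ for $t>0$. For $R=2,4,8,\dots$ put $\varphi_R=\varphi$, and put $\varphi_1(t)=\sum_{j\ge0}\varphi(2^jt)$. Define
$$\Phi_R(\sigma)=i\int_0^\infty\varphi_R(t/R)e^{-it\sigma}\,dt .$$
The sum of $\Phi_R(\sigma)$ over dyadic $R\ge1$ is $(\sigma-i0)^{-1}$ on the real line, and $\sigma^{-1}$ for $\operatorname{Im}\sigma<0$. Integration by parts gives
$$|\Phi_R(\sigma)|\lesssim R\langle R\sigma\rangle^{-1}\qquad(\operatorname{Im}\sigma\le0). \tag{14}$$

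### 3.2 Sheets with full decay

**Proposition 7.** *Let $\psi$ be real on $\mathbb R^2$, let $B$ be bounded and compactly supported, and assume (11) for $A=B$ and $A=B^*B$. Let $T$ have symbol $B(\eta')(\tau-\psi(\eta')-i0)^{-1}$. For $f\in\mathcal S$, the bound $\|Tf\|_q\lesssim\|f\|_p$ holds on $\Gamma_0$. It holds on all of $\Gamma$ if $B(\eta')\hat f(\eta',\psi(\eta'))\equiv0$.*

*Proof.* Let $T_R$ have symbol $B(\eta')\Phi_R(\tau-\psi(\eta'))$. By (11), $\|T_R\|_{1\to\infty}\lesssim R^{-1}$. By Plancherel's theorem, (14) and Lemma 5,
$$\|T_Rf\|_2^2\lesssim\int R^2\langle R\sigma\rangle^{-2}G(\sigma)\,d\sigma\lesssim R\|f\|_p^2\qquad(1\le p\le\tfrac65).$$
Interpolation gives $\|T_R\|_{p\to q}\lesssim R^{3\beta-1}$ on $\Delta$. This is summable when $\beta<\frac13$.

If $G(0)=0$, Lemma 5 improves the last display to $R^{1-\kappa}\|f\|_p^2$. Lemma 6 then gives the summable bound $\|T_Rf\|_q\lesssim R^{3\beta-1-\delta}\|f\|_p$ on $\Gamma$. ∎

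### 3.3 Hamilton points

**Proposition 8.** *Let $h$ be real analytic and satisfy (8). Let $m_0=(h(\eta')^2-\tau-i0)^{-1}$, and let $V$ be a sufficiently small ball about $0$. For $\hat f\in C_c^\infty(V)$, the bound*
$$\|m_0(D)f\|_q\lesssim\|f\|_p$$
*holds on $\Gamma_0$. It holds on all of $\Gamma$ if $\hat f$ vanishes on $\{\tau=h^2\}$.*

*Proof.* **Step 1: factorisation.** Let $\eta_2=\gamma(\eta_1,k)$ solve $h(\eta_1,\eta_2)=k$. The function $\gamma$ is holomorphic near $0\in\mathbb C^2$ and real for real arguments. By (8),
$$\partial_1\gamma(0)=0,\qquad\partial_1^2\gamma(0)\ne0,\qquad\partial_k\gamma(0)>0 .$$
In particular $\operatorname{Im}\gamma(\eta_1,k)\sim\operatorname{Im}k$ for small real $\eta_1$ and small $k$ with $\operatorname{Im}k\ge0$.

The difference $(h-k)^{-1}-\partial_k\gamma/(\eta_2-\gamma)$ is holomorphic in $(\eta',k)$. Its odd part in $k$, divided by $k$, is holomorphic in $(\eta',k^2)$. Hence
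$$\frac1{h^2-k^2}=\frac{(\partial_k\gamma)(\eta_1,k)}{2k\,(\eta_2-\gamma(\eta_1,k))}-\frac{(\partial_k\gamma)(\eta_1,-k)}{2k\,(\eta_2-\gamma(\eta_1,-k))}+r(\eta',k^2)$$
with $r$ holomorphic.

Let $k^2$ tend to $\tau$ from the upper half-plane, with $\operatorname{Im}k>0$. The inverse Fourier transforms in $\eta_2$ of the first two terms are $O(|\tau|^{-1/2})$, so dominated convergence justifies the limit. From now on,
$$k=\sqrt\tau\quad(\tau>0),\qquad k=i\sqrt{|\tau|}\quad(\tau<0).$$
The term $r$ is smooth and so gives a bounded operator. After the reflection $\eta_2\mapsto-\eta_2$, the second term has the form of the first, with $\gamma$ replaced by $-\gamma(\eta_1,-k)$. It is therefore enough to treat the first term.

Fix a real cutoff $a(\eta_1)$ with small support, equal to one near $0$, and a small dyadic number $\rho_0$. For dyadic $\rho\le\rho_0$ and $R\ge1$, let $T^\pm_{\rho,R}$ have symbol
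$$\mathbf 1_{\pm\tau>0}\;\varphi(|k|/\rho)\,k^{-1}a(\eta_1)\,\partial_k\gamma(\eta_1,k)\,\Phi_R\big(\eta_2-\gamma(\eta_1,k)\big).$$
If $V$ is small, it remains to bound $T^\pm=\sum_{\rho,R}T^\pm_{\rho,R}$. We do this for arbitrary Schwartz functions. The vanishing hypothesis is used only in the form
$$\hat f(\eta_1,\gamma(\eta_1,s),s^2)=0\qquad(\eta_1\in\operatorname{supp}a,\ 0<s\le2\rho_0). \tag{15}$$
Write $\lambda=\rho R$ and $I_\rho^\pm=\{\rho^2/4\le\pm\tau\le4\rho^2\}$.

**Step 2: kernel bounds.** We claim that
$$\|T^+_{\rho,R}\|_{1\to\infty}\lesssim\rho R^{-1/2}\langle\lambda\rangle^{-1/2},\qquad\|T^-_{\rho,R}\|_{1\to\infty}\lesssim\rho R^{-1/2}e^{-c\lambda}. \tag{16}$$
The kernel is a constant multiple of
$$\varphi_R(x_2/R)\int_{I_\rho^\pm}\!\int e^{i(x_1\eta_1+x_2\gamma(\eta_1,k)+x_3\tau)}\,a\,\partial_k\gamma\;d\eta_1\;\frac{\varphi(|k|/\rho)}k\,d\tau .$$
This is $O(\rho)$, which settles $R=1$. So assume $x_2\sim R\ge2$.

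Suppose first that $k=is$ with $s\sim\rho$. Then $|\partial_1^2\operatorname{Re}\gamma|\gtrsim1$, and $\operatorname{Im}\gamma=s\gamma_1(\eta_1,s)$ with $\gamma_1$ smooth and comparable to $1$. As a function of $\eta_1$, the factor $e^{-x_2s\gamma_1}$ has supremum and total variation $O(e^{-c\lambda})$. Van der Corput's lemma in $\eta_1$ gives the second bound in (16).

Now suppose that $k=s\sim\rho$, and put $v=x_1/x_2$. If $|v|$ exceeds a small fixed constant, the inner integral has no stationary point and is $O(R^{-1})$. The resulting bound $\rho R^{-1}$ suffices, because $\lambda\le R$. Otherwise stationary phase shows that the inner integral equals
$$x_2^{-1/2}e^{ix_2\Psi(v,s)}A(v,s)+O(R^{-3/2}),$$
with $A$ and $\Psi$ smooth. The error is again acceptable. Here $\Psi$ is the critical value of $v\eta_1+\gamma(\eta_1,s)$, so $\partial_s\Psi=\partial_k\gamma\sim1$. For small $\rho_0$ it follows that
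$$\big|\partial_\tau^2\,\Psi(v,\sqrt\tau)\big|=\tfrac14\big|\tau^{-1}\partial_s^2\Psi-\tau^{-3/2}\partial_s\Psi\big|\sim\rho^{-3}.$$
Van der Corput's lemma in $\tau$, together with the trivial estimate, bounds the main term by
$$R^{-1/2}\rho^{-1}\min\{\rho^2,(R\rho^{-3})^{-1/2}\}\sim\rho R^{-1/2}\langle\lambda\rangle^{-1/2}.$$
This proves (16).

**Step 3: $L^2$ bounds.** For small real $s$ set
$$G_s(\sigma,\tau)=\int a(\eta_1)^2\,|\hat f(\eta_1,\gamma(\eta_1,s)+\sigma,\tau)|^2\,d\eta_1 .$$
Since $\operatorname{Im}\gamma\sim\operatorname{Im}k$, we have $|\eta_2-\gamma(\eta_1,k)|\gtrsim|\eta_2-\gamma(\eta_1,\operatorname{Re}k)|$. Plancherel's theorem and (14) give
$$\|T^\pm_{\rho,R}f\|_2^2\lesssim\rho^{-2}\int_{I^\pm_\rho}\int R^2\langle R\sigma\rangle^{-2}G_{\operatorname{Re}k}(\sigma,\tau)\,d\sigma\,d\tau. \tag{17}$$

Let $f_\tau$ be the partial Fourier transform of $f$ in $x_3$. By van der Corput's lemma, Lemma 5 applies to the curves $\gamma(\cdot,s)$, uniformly in $s$. So for $1\le p\le6/5$,
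$$G_s(\sigma,\tau)\lesssim\|f_\tau\|_p^2,\qquad|G_s(\sigma,\tau)-G_s(0,\tau)|\lesssim|\sigma|^\kappa\|f_\tau\|_p^2. \tag{18}$$
The inequalities of Hölder, Minkowski and Hausdorff–Young give
$$\int_{I^\pm_\rho}\|f_\tau\|_p^2\,d\tau\lesssim\rho^{4\alpha-2}\|f_\tau\|^2_{L^{p'}_\tau L^p}\lesssim\rho^{4\alpha-2}\|f\|_p^2 .$$
Therefore
$$\|T^\pm_{\rho,R}f\|_2\lesssim R^{1/2}\rho^{2\alpha-2}\|f\|_p. \tag{19}$$

**Step 4: summation without the vanishing hypothesis.** Interpolating (16) and (19), we obtain on $\Delta$
$$\|T^\pm_{\rho,R}\|_{p\to q}\lesssim\rho^{2\alpha-4\beta-1/2}\,\lambda^{2\beta-1/2}\langle\lambda\rangle^{\beta-1/2}. \tag{20}$$
For $T^-_{\rho,R}$ and $\beta<\frac12$ there is an additional factor $e^{-c'\lambda}$.

On $\Gamma$ the exponent of $\rho$ is zero and $2\beta-\frac12>0$. For large $\lambda$ the right side of (20) is comparable to $\lambda^{3\beta-1}$. Hence $T^+_\rho=\sum_RT^+_{\rho,R}$ is bounded uniformly in $\rho$ on $\Gamma_0$, and $T^-_\rho=\sum_RT^-_{\rho,R}$ is bounded uniformly in $\rho$ on all of $\Gamma$.

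Let $P_\rho$ be smooth frequency projections to $|\tau|\sim\rho^2$ whose symbols equal one on $I^\pm_\rho$. For $1<p\le2\le q<\infty$, the Littlewood–Paley inequality in $x_3$ and Minkowski's inequality give
$$\|T^\pm f\|_q\lesssim\Big(\sum_\rho\|T^\pm_\rho P_\rho f\|_q^2\Big)^{1/2}\lesssim\Big(\sum_\rho\|P_\rho f\|_p^2\Big)^{1/2}\lesssim\|f\|_p .$$
Thus $T^+$ is bounded on $\Gamma_0$, and $T^-$ is bounded on $\Gamma\setminus\{(1,\frac38)\}$. This proves the first assertion. From now on assume (15).

**Step 5: $T^+$ on $\Gamma\setminus\Gamma_0$.** For $\tau>0$ we have $G_k(0,\tau)=0$. By (17) and (18), the bound (19) for $T^+_{\rho,R}f$ improves by the factor $R^{-\kappa/2}$. Lemma 6 and (20) give
$$\sum_R\sum_\rho\|T^+_{\rho,R}f\|_q\lesssim\|f\|_p\sum_RR^{-\delta}\sum_{\text{dyadic }\lambda\le R}\lambda^{2\beta-1/2}\langle\lambda\rangle^{\beta-1/2}.$$
Since $\beta\ge\frac13$, the inner sum is $O(R^{3\beta-1}\log2R)$. The sum over $R$ converges because $\delta>3\beta-1$.

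**Step 6: $T^-$ at $(p,q)=(1,8/3)$.** Normalise $\|f\|_1=1$, and put $g(\tau)=G_0(0,\tau)\ge0$ and $\tau_0=4\rho_0^2$. We first prove
$$\int_0^{\tau_0}g(-\tau)\,\frac{d\tau}\tau\lesssim1. \tag{21}$$
Define $W\in\mathcal S$ by $\hat W=|\hat f|^2$, so that $\|W\|_1\le1$. Then
$$G_s(0,\tau)=\int W(x)e^{-ix_3\tau}j_s(x_1,x_2)\,dx,\qquad j_s=\int e^{-i(x_1\eta_1+x_2\gamma(\eta_1,s))}a^2\,d\eta_1 .$$
Van der Corput's lemma gives $|j_s|\lesssim\langle x_2\rangle^{-1/2}$ and $|\partial_sj_s|\lesssim\langle x_2\rangle^{1/2}$. Hence $|j_s-j_0|\lesssim s^{1/2}$ for $s>0$. Since $G_s(0,s^2)=0$, we obtain $g(\tau)\lesssim\tau^{1/4}$ for $0<\tau\le\tau_0$. Moreover
$$\int_0^{\tau_0}\frac{g(-\tau)-g(\tau)}\tau\,d\tau=2i\int W(x)\,j_0(x_1,x_2)\int_0^{\tau_0}\frac{\sin(x_3\tau)}\tau\,d\tau\,dx=O(1).$$
These two facts prove (21).

Put $g_\rho=\rho^{-2}\int_{I^-_\rho}g$. By (21), $\sum_\rho g_\rho\lesssim1$. By (17) and (18) with $p=1$,
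$$\|T^-_{\rho,R}f\|_2^2\lesssim R\,(g_\rho+R^{-1/2}).$$
Fix $\lambda\in2^{\mathbb Z}$. For $\rho\le\min(\rho_0,\lambda)$ put $v_\rho=T^-_{\rho,\lambda/\rho}f$, and let $v^\lambda=\sum_\rho v_\rho$. The last estimate and (16) give
$$\sum_\rho\rho\|v_\rho\|_2^2\lesssim\lambda,\qquad\|v_\rho\|_\infty\le A_\lambda\rho^{3/2},\qquad A_\lambda=C\lambda^{-1/2}e^{-c\lambda}.$$
For $t>0$, the terms with $A_\lambda\rho^{3/2}\le t/4$ contribute at most $t/2$ to $|v^\lambda|$. The Fourier supports of the $v_\rho$ have bounded overlap. So Chebyshev's inequality gives
$$|\{|v^\lambda|>t\}|\lesssim t^{-2}\sum_{A_\lambda\rho^{3/2}>t/4}\|v_\rho\|_2^2 .$$
Multiplying by $t^{5/3}$ and integrating in $t$, we find
$$\|v^\lambda\|_{8/3}^{8/3}\lesssim A_\lambda^{2/3}\sum_\rho\rho\|v_\rho\|_2^2\lesssim\lambda^{2/3}e^{-2c\lambda/3}.$$
Therefore $\|T^-f\|_{8/3}\le\sum_\lambda\|v^\lambda\|_{8/3}\lesssim1$. ∎

## 4. Sufficiency

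**Proposition 9.** *Let $\chi\in C_c^\infty(\mathbb R^3)$. For $f,w\in\mathcal S(\mathbb R^3;\mathbb C^6)$,*
$$\|(\chi m)(D)f\|_q\lesssim\|f\|_p\qquad\text{if }(\alpha,\beta)\in\mathcal B, \tag{22}$$
$$\|\chi(D)w\|_q\lesssim\|(M(D)-1)w\|_p\qquad\text{if }(\alpha,\beta)\in\mathcal A^*. \tag{23}$$

*Proof.* Split $\chi$ by a finite partition of unity into pieces with small support. Smooth compactly supported multipliers are bounded for $p\le q$. For the remaining terms we use:

* (7), Lemma 3(a), stationary phase and Proposition 7 at regular points with $Q\ne0$;
* (7), Lemma 3(b) and Proposition 8 at Hamilton points;
* Lemma 4 and Proposition 7 at the points of $\Sigma$.

In the first two cases we apply the scalar estimate to $(\chi c^{-1}e^T)(D)f$. The two signs of $i0$ are exchanged by conjugating the symbol and $\hat f$. This proves (22) on $\Gamma_0$.

If $f=(M(D)-1)w$, the vanishing hypotheses of Propositions 7 and 8 hold, by (7) and (10). Also $(\chi m)(D)f=\chi(D)w$. This proves (23) on $\Gamma$.

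By duality, (22) holds on $\Gamma_0^*$. By interpolation, it holds on the segment from $(\frac{25}{28},\frac9{28})$ to $(\frac{19}{28},\frac3{28})$. Since the frequencies are bounded, Bernstein's inequality lets us increase $\alpha$ and decrease $\beta$ in both (22) and (23).

Every $(\alpha,\beta)\in\mathcal B$ is reached in this way. If $\beta\ge\frac9{28}$, start from the point of $\Gamma_0$ with the same $\beta$. If $\alpha\le\frac{19}{28}$, argue dually. Otherwise start from $(\alpha_0,\alpha_0-\frac47)$ with $\alpha_0=\min(\alpha,\frac{25}{28})$. So (22), and with it (23), holds on $\mathcal B=\mathcal B^*$.

A point of $\mathcal A^*\setminus\mathcal B$ satisfies $\frac13\le\beta\le\frac38$ and $\alpha\ge\frac14+2\beta$. It is therefore reached from $\Gamma$. ∎

### Frequencies away from the surface

Fix a real $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to one near $S$, and $\chi_1\in C_c^\infty(\mathbb R^3)$ equal to one near $0$. For $z$ near $1$, let $\mathcal E(z)$ have symbol
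$$(1-\chi)(M-z)^{-1}\big(I-(1-\chi_1)\Pi_0\big).$$
For solenoidal $f$ we have $(M(D)-z)\mathcal E(z)f=(1-\chi(D))f$.

For large $\xi$ the symbol equals $(M+|\xi|\Pi_0-z)^{-1}(I-\Pi_0)$, and $M+|\xi|\Pi_0$ is elliptic. So it is a smooth symbol of order $-1$ that depends holomorphically on $z$. Its kernel is $O(|x|^{-2}\langle x\rangle^{-N})$ for every $N$.

By the inequalities of Young and Hardy–Littlewood–Sobolev, $\mathcal E(z)$ maps $L^r$ to $L^q$ if $0\le\frac1r-\frac1q<\frac13$, or if $\frac1r-\frac1q=\frac13$ and $1<r<q<\infty$. If $(1/p_1,1/q)\in\mathcal A$ and (2) holds, then $r=\min(p_2,q)$ lies in $[p_1,p_2]$ and satisfies these conditions. Thus
$$\mathcal E(z):X\to L^q\ \text{ is bounded and norm-continuous in $z$ near }1. \tag{24}$$

### Proof of Theorem 1, 3 ⇒ 2

Let $f\in X$. By (23) at the point $(1/q',1/p_1')$,
$$|\langle w,\chi(D)f\rangle|\lesssim\|f\|_{p_1}\|(M(D)-1)w\|_{q'}\qquad(w\in\mathcal S).$$
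Since $q'<\infty$, the Hahn–Banach theorem gives $u_1\in L^q$ with
$$(M(D)-1)u_1=\chi(D)f,\qquad\|u_1\|_q\lesssim\|f\|_{p_1}.$$
Then $u=u_1+\mathcal E(1)f$ is the required solution.

Every $L^q$ solution satisfies $u=\chi(D)u+\mathcal E(1)f$. For $1<q<\infty$, Mikhlin's theorem therefore gives $\|u\|_{W^{1,q}}\lesssim\|u\|_q+\|f\|_q$. This proves the Sobolev estimate. ∎

### Proof of the direct part of Theorem 2

Near a non-real point $z$, the proof of (24) applies with $\chi=0$. By dilation and conjugation it remains to consider $z$ near $1$ with $\operatorname{Im}z>0$. Write $p=p_1$. For solenoidal $f$,
$$(M(D)-z)^{-1}f=\mathcal L(z)f+\mathcal E(z)f,$$
where $\mathcal L(z)$ has symbol $\chi(M-z)^{-1}(I-\Pi_0)$.

Let $f,g\in\mathcal S$. By (3), $\langle\mathcal L(z)f,g\rangle$ is holomorphic in the upper half-plane, and bounded and continuous on its closure. It is therefore the Poisson integral of its boundary values.

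The boundary operators $\mathcal L(s+i0):L^p\to L^q$ are bounded uniformly in $s\in\mathbb R$. Indeed, for $|s|$ small or large their symbols form a bounded set in $C_c^\infty$. For $|s|\sim1$ we use (22) and
$$(M(\xi)-s-i0)^{-1}=\begin{cases}s^{-1}m(\xi/s),&s>0,\\ s^{-1}\overline m(\xi/s),&s<0.\end{cases}$$
Hence $\mathcal L(z):L^p\to L^q$ is bounded uniformly in the upper half-plane.

Suppose $q<\infty$. Dilations are strongly continuous on $L^p$ and $L^q$, so the last formula shows that $s\mapsto\mathcal L(s+i0)f\in L^q$ is continuous at $s=1$. The Poisson formula then gives $\mathcal L(z)f\to\mathcal L(1+i0)f$ in $L^q$ as $z\to1$. By density this holds for all $f\in L^p$.

If $q=\infty$, apply this with a large finite $q_0$ such that $(1/p,1/q_0)\in\mathcal B$, and use Bernstein's inequality.

Together with (24), this proves the bound and the convergence. Passing to the limit in the equation shows that the limit solves (1). ∎

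## 5. Necessity

### Proof of Theorem 1, 1 ⇒ 2 ⇒ 3

The space $\{u\in L^q:(M(D)-1)u\in X\}$ is a Banach space with the graph norm. Statement 1 says that $M(D)-1$ maps it onto $X$. So 1 implies 2 by the open mapping theorem. The converse is trivial.

Assume 2, and write $p=p_1$. Work at a Hamilton point, in the coordinates of Lemma 3(b), so that $P=h^2-\tau$. Let $V$ be a small ball about $0$, and let $\tilde\chi$ be a cutoff with small support that equals one on $V$.

For scalar $g$ with $\hat g\in C_c^\infty(V)$, the field $f=e(D)g$ is solenoidal, because $e\perp\ker M$. Bernstein's inequality gives $\|f\|_X\lesssim\|g\|_p$. Let $u$ be the solution from statement 2, and put $v=(\tilde\chi\,c\,e^T)(D)u$. Then $\|v\|_q\lesssim\|g\|_p$, and (7) gives
$$\langle g,w\rangle=\langle v,P(D)w\rangle\qquad\text{whenever }\hat w\in C_c^\infty(V). \tag{25}$$
In particular
$$|\langle g,w\rangle|\lesssim\|g\|_p\,\|P(D)w\|_{q'}. \tag{26}$$
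Fix $\phi\in C_c^\infty(V)$ with $\phi\ge0$ and $\phi(0)>0$.

**Step 1: $\beta<1/3$.** We show that no $v\in L^3$ satisfies (25) with $\hat g=\phi$. This suffices: $\hat v$ has compact support, so $q\le3$ would imply $v\in L^3$.

Let $\hat w_R=R\,\varphi(RP)\,\phi$. As $R\to\infty$,
$$\langle g,w_R\rangle\to C\int\phi(\eta',h(\eta')^2)^2\,d\eta'>0 .$$
The Fourier transform of $P(D)w_R$ is supported in a set of measure $O(R^{-1})$, and its derivatives of order $j$ are $O(R^j)$. By Plancherel's theorem,
$$\|\langle x/R\rangle^2P(D)w_R\|_2\lesssim R^{-1/2}.$$
So $P(D)w_R$ tends to zero in $L^2$. By Hölder's inequality it is bounded in $L^{3/2}$. It therefore tends to zero weakly in $L^{3/2}$, which contradicts (25) if $v\in L^3$.

**Step 2: $\alpha-\beta\ge4/7$.** For small $\rho$, take the Knapp example
$$\hat g=\hat w=\phi(\rho^{-1/2}\eta_1,\rho^{-1}\eta_2,\rho^{-2}\tau).$$
By (8), the functions $\rho^{-2}P(\rho^{1/2}\eta_1,\rho\eta_2,\rho^2\tau)$ are bounded in $C^\infty(V)$. So (26) gives
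$$\rho^{7/2}\lesssim\rho^{\frac72(1-\alpha)}\,\rho^{2+\frac72\beta}.$$
Letting $\rho\to0$ yields $\alpha-\beta\ge\frac47$. In particular $p<2$ and $q'<2$.

**Step 3: the two remaining edges.** Let $\phi_0(\eta')\ge0$ be a cutoff with small support and $\phi_0(0)>0$. Put
$$\hat g_0=\phi_0(\eta')\,\varphi(-\tau/\rho^2),\qquad\hat g_1=\varphi(h(\eta')/\rho)\,\hat g_0 .$$
For $1\le r\le2$,
$$\|g_0\|_r\sim\rho^{2-2/r},\qquad\|g_1\|_r+\rho^{-2}\|P(D)g_1\|_r\lesssim\rho^{7/2-4/r}.$$
The first estimate is scaling. For the second, note that $\hat g_1$ and $\rho^{-2}P\hat g_1$ are supported in a set of measure $O(\rho^3)$. They remain bounded when $\rho\nabla_{\eta'}$ and $\rho^2\partial_\tau$ are applied repeatedly. So their inverse Fourier transforms, multiplied by $\langle(\rho x_1,\rho x_2,\rho^2x_3)\rangle^2$, have $L^2$ norm $O(\rho^{3/2})$. Hölder's inequality gives the claim.

Use (26) with $g=g_0$ and $w=g_1$. The left side is comparable to $\rho^3$, so
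$$\rho^3\lesssim\rho^{2-2\alpha}\,\rho^{3/2+4\beta}.$$
This yields $\alpha-2\beta\ge\frac14$.

Next, $P>0$ on $\operatorname{supp}\hat g_0$, and $P\sim\rho^2$ on $\operatorname{supp}\hat g_1$. Use (26) with $g=g_1$ and $\hat w=\hat g_0/P$. We get
$$\rho\lesssim\rho^{7/2-4\alpha}\,\rho^{2\beta}.$$
This yields $2\alpha-\beta\ge\frac54$. Hence $(\alpha,\beta)\in\mathcal A$.

**Step 4: condition (2).** Return to the original coordinates. Choose a solenoidal $U\in\mathcal S$ with $U(0)\neq0$ and $\operatorname{supp}\hat U\subset\{1\le|\xi|\le2\}$. Let $u_0$ be a finite sum of dilates $U(2^jx)$ with $j\ge j_0$, where $j_0$ is large. The field $f=(M(D)-1)u_0$ is solenoidal. Every tempered solution $u$ with this right side has $\hat u=\hat u_0$ off $S$. So $u_0=(1-\chi(D))u$, with $\chi$ as in (24), and statement 2 gives
$$\|u_0\|_q\lesssim\|u_0\|_{W^{1,p_1}}+\|u_0\|_{W^{1,p_2}}.$$
A single dilate gives $2^{-3j/q}\lesssim2^{j(1-3/p_2)}$, that is, $\frac1{p_2}-\frac1q\le\frac13$.

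Suppose $(p_2,q)=(3,\infty)$, and sum over $j_0\le j<j_0+n$. Then $|u_0(0)|=n|U(0)|$, while
$$|u_0|+|\nabla u_0|\lesssim\min(2^n,|x|^{-1})\langle x\rangle^{-4}.$$
This gives $n\lesssim n^{1/3}$, a contradiction for large $n$. Theorem 1 is proved. ∎

### Proof of the converse part of Theorem 2

We may assume $z_n\to1$. For $q>1$, weak-* limits give an $L^q$ solution for every $f\in X$. For $q=1$ they give a finite measure $u$. The function $v$ in (25) then lies in $L^3$, which Step 1 excludes. So by Theorem 1, $(1/p_1,1/q)\in\mathcal A$ and (2) holds.

It remains to prove $p_1'>3$. Apply the assumed bound to the solenoidal fields $(\tilde\chi e)(D)g$. This shows that the scalar multipliers $\tilde\chi^2(\Lambda-z_n)^{-1}$ are uniformly bounded from $L^{p_1}$ to $L^q$. By duality they are uniformly bounded from $L^{q'}$ to $L^{p_1'}$.

Take $\hat g=\phi$. The functions with Fourier transforms $c\,(\Lambda-z_n)^{-1}\phi$ are then bounded in $L^{p_1'}$, where $p_1'>2$. A weak-* limit $v$ has compactly supported Fourier transform and satisfies (25). By Step 1, $v\notin L^3$. Hence $p_1'>3$, that is, $1/p_1>2/3$. ∎
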